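\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Act}{\mathbf{Act}_G}
\newcommand{\Cr}{\mathbf{Cr}_G}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[teor]{Remark}

\begin{document}

\title[Crossed products and wreath products]
{Crossed product tensor categories via wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo showed that $G$-crossed product tensor categories, together with
their graded monoidal functors and monoidal natural transformations, are
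classified by coherent outer $G$-actions. We derive this biequivalence from
one six-line computation. The axioms of a coherent outer action are, term by
term, those of a covariant system in a wreath product, so the crossed product
inherits its pentagon identity from the wreath product.
\end{abstract}

\maketitle

\section{Introduction}

Crossed products are the $G$-graded rings that have a unit in every degree.
Such a ring is built from its identity component $A$, automorphisms
$\sigma_*$ of $A$ and units $u_{\sigma,\tau}\in A$, by adjoining elements
$n_\sigma$ with
\[
\sigma_*(a)\,n_\sigma=n_\sigma a,\qquad
u_{\sigma,\tau}\,n_{\sigma\tau}=n_\sigma n_\tau .
\]
One way to see that the result is associative is to solve these relations in
$G\times G$ matrices. Send $a$ to the diagonal matrix $(g_*(a))_{g\in G}$,
and $n_\sigma$ to the matrix with entries $u_{g,\sigma}$ in the positions
$(g,g\sigma)$. The relations then become the axioms of a crossed system.
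\smallbreak

The categorical counterpart is a $G$-graded tensor category with an
invertible object in every degree. Galindo \cite{Ga} called these $G$-crossed
product tensor categories, and introduced coherent outer $G$-actions to play
the role of crossed systems. His main theorem \cite[Theorem 4.1]{Ga} is a
biequivalence between the two notions.
\smallbreak

Our purpose is to give a short and complete proof of that theorem (Theorem
\ref{main}). The field and the group are arbitrary, no finiteness, rigidity
or semisimplicity is assumed, and neither the functors nor the natural
transformations have to be invertible. The separate theorem of \cite{Ga} on
braidings is not our subject.
\smallbreak

We call a solution of the categorified relations a \emph{covariant system}.
Lemma \ref{key} says that a covariant system defines a functor on
$\C\rtimes G$ which satisfies the axiom of a monoidal functor. Its proof uses
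neither the coherence of the action nor the pentagon identity of
$\C\rtimes G$, and for this reason it can be applied three times. With values
in a wreath product, it proves the pentagon identity. With values in a given
crossed product tensor category $\D$, it shows that $\D$ comes from a
coherent action. With values in $\C'\rtimes G$, it produces the graded
monoidal functors. The remaining checks are substitutions in the definitions.
\smallbreak

The ingredients have a history. Covariant representations and the regular
representation of a twisted action are standard for operator algebras
\cite{BS,PR}, where they also give the functoriality of crossed products
\cite[Subsection 1.4]{Sz}. The embedding of a group extension in a wreath
product is due to Krasner and Kaloujnine \cite{KK}. Universal properties
close to our Proposition \ref{universal} are known for the bicategorical
Grothendieck construction \cite[Section 3]{CCG}, for module categories over
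semidirect products \cite[Section 5]{Ga2}, and for twisted Deligne products
\cite[Subsection 3.1]{ENO2}; the last is proved by a reordering argument
similar to that of Lemma \ref{key}. Families indexed by $G$ are used in
\cite{BGM} to strictify actions on 2-categories. What we have not seen
elsewhere is the use of covariant systems \emph{before} the crossed product
is known to be monoidal, which is what lets one computation prove the whole
theorem.
\smallbreak

Section \ref{prelim} fixes conventions. Section \ref{actions} passes from
actions to crossed products and back. Section \ref{bieq} treats 1-cells and
2-cells and proves the theorem. Section \ref{comparison} compares the
argument with the earlier ones.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}\label{conv}

Fix a field $k$ and a group $G$ with identity $e$. As in \cite{Ga}, the unit
constraints of a monoidal category are identities, and a \emph{tensor
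category} is a $k$-linear abelian monoidal category with $\End(I)=k$ whose
tensor product is bilinear and exact in each variable. Functors between
tensor categories are $k$-linear. We write $XY$ for $X\otimes Y$ and orient
associators as $a_{X,Y,Z}:X(YZ)\to(XY)Z$.

A monoidal functor $(F,\varphi)$ has $F(I)=I$ and natural isomorphisms
$\varphi_{X,Y}:F(XY)\to F(X)F(Y)$ such that
$\varphi_{X,I}=\varphi_{I,X}=\id$ and
\begin{equation}\label{hex}
(\varphi_{X,Y}\otimes\id)\circ\varphi_{XY,Z}\circ F(a_{X,Y,Z})
=a_{FX,FY,FZ}\circ(\id\otimes\varphi_{Y,Z})\circ\varphi_{X,YZ}.
\end{equation}
Monoidal natural transformations are the identity at $I$, and need not be
invertible.
\smallbreak

We use the two classical coherence theorems \cite[Section 1]{JS}. First, in a
monoidal category any two ways of rebracketing a product agree. We therefore
omit the associators of a category once it is known to be monoidal. We also
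write $f$ for $\id\otimes f\otimes\id$.

Second, for a monoidal functor $(F,\varphi)$ all iterates of $\varphi$ give
the same isomorphism
\[
\varphi_{X_1,\dots,X_n}:F(X_1\cdots X_n)\to F(X_1)\cdots F(X_n).
\]
Given $f:X_1\cdots X_n\to Y_1\cdots Y_m$, put
$\overline F(f)=\varphi_{Y_1,\dots,Y_m}\circ F(f)\circ
\varphi_{X_1,\dots,X_n}^{-1}$. Since $\varphi$ is natural,
\begin{equation}\label{bar}
\overline F(f\circ f')=\overline F(f)\circ\overline F(f'),\qquad
\overline F(f\otimes f')=\overline F(f)\otimes\overline F(f').
\end{equation}

The next observation is folklore.

\begin{lem}\label{reflect}
Let $\mathcal B$ be a category with a bifunctor and a natural isomorphism
$a_{X,Y,Z}:X(YZ)\to(XY)Z$. Let $F$ be a faithful functor from $\mathcal B$ to
a monoidal category $\E$, with a natural isomorphism $\varphi$ satisfying
\eqref{hex}. Then $a$ satisfies the pentagon identity.
\end{lem}

\begin{proof}
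For each bracketing of a product of four objects, $\varphi$ identifies its
image under $F$ with the product of the four images, bracketed in the same
way. By \eqref{hex} and the naturality of $\varphi$, this identifies the
image of each edge of the pentagon with the corresponding edge of a pentagon
in $\E$. That pentagon commutes, and $F$ is faithful.
\end{proof}

\subsection{Crossed product tensor categories}

A \emph{$G$-crossed product tensor category} is a tensor category
$\D=\bigoplus_{\sigma\in G}\D_\sigma$ such that
$\D_\sigma\otimes\D_\tau\subseteq\D_{\sigma\tau}$ and each $\D_\sigma$
contains an invertible object. With the degree-preserving monoidal functors
and all monoidal natural transformations, these form a 2-category $\Cr$.

If $N\in\D_\sigma$ is invertible, then $-\otimes N$ and $N\otimes-$ are
autoequivalences of $\D$ that permute the components. Hence they restrict to
equivalences $\D_e\to\D_\sigma$, and the inverse of $N$ has degree
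$\sigma^{-1}$.
\smallbreak

Linear functors, bilinear tensor products and natural transformations given
on the components $\D_\sigma$ extend additively to the direct sum. The
extension is unique up to canonical isomorphism, and equations between
natural transformations can be tested on homogeneous objects. So restriction
to homogeneous objects changes $\Cr$ only by a biequivalence, and from now on
\emph{we replace each graded category by the disjoint union of its
components}.

\section{Outer $G$-actions and covariant systems}\label{actions}

\subsection{Coherent outer $G$-actions}

We separate the data of an action from its axioms.

\begin{defin}\label{action}
A \emph{$G$-datum} over a tensor category $\C$ consists of linear
autoequivalences $\sigma_*$ of $\C$ with $\sigma_*(I)=I$, invertible objects
$U_{\sigma,\tau}$, and isomorphisms
\begin{align*}
\psi^\sigma_{V,W}&:\sigma_*(VW)\to\sigma_*(V)\,\sigma_*(W),\\
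\chi_{\sigma,\tau}(V)&:\sigma_*\tau_*(V)\,U_{\sigma,\tau}\to
U_{\sigma,\tau}\,(\sigma\tau)_*(V),\\
\omega_{\sigma,\tau,\rho}&:\sigma_*(U_{\tau,\rho})\,U_{\sigma,\tau\rho}\to
U_{\sigma,\tau}\,U_{\sigma\tau,\rho},
\end{align*}
natural in $V,W\in\C$, for $\sigma,\tau,\rho\in G$. We require that
$e_*=\id_\C$, that $U_{\sigma,e}=U_{e,\sigma}=I$, and that each of
$\psi,\chi,\omega$ be an identity whenever one of its group indices is $e$ or
one of its arguments is $I$.

A \emph{coherent outer $G$-action} is a $G$-datum such that
\begin{align}
&\psi^g_{W,Z}\circ\psi^g_{V,WZ}
=\psi^g_{V,W}\circ\psi^g_{VW,Z},\tag{A1}\\[3pt]
&\psi^{g\sigma}_{V,W}\circ\chi_{g,\sigma}(VW)
=\chi_{g,\sigma}(V)\circ\bigl(\chi_{g,\sigma}(W)\circ\psi^g\bigr)\circ
g_*(\psi^\sigma_{V,W}),\tag{A2}\\[3pt]
&\chi_{g\sigma,\tau}(V)\circ\bigl(\chi_{g,\sigma}(\tau_*V)\circ
\omega_{g,\sigma,\tau}\circ\psi^g\bigr)\tag{A3}\\
&\hspace{7em}=\omega_{g,\sigma,\tau}\circ
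\bigl(\chi_{g,\sigma\tau}(V)\circ\psi^g\bigr)\circ
g_*(\chi_{\sigma,\tau}(V)),\notag\\[3pt]
&\omega_{g\sigma,\tau,\rho}\circ\bigl(\chi_{g,\sigma}(U_{\tau,\rho})\circ
\omega_{g,\sigma,\tau\rho}\circ\psi^g\bigr)\tag{A4}\\
&\hspace{7em}=\omega_{g,\sigma,\tau}\circ
\bigl(\omega_{g,\sigma\tau,\rho}\circ\psi^g\bigr)\circ
g_*(\omega_{\sigma,\tau,\rho})\notag
\end{align}
for all $g,\sigma,\tau,\rho\in G$ and $V,W,Z\in\C$. The respective sources
are
\begin{gather*}
g_*(VWZ),\qquad g_*\sigma_*(VW)\,U_{g,\sigma},\\
g_*\bigl(\sigma_*\tau_*(V)U_{\sigma,\tau}\bigr)U_{g,\sigma\tau},\qquad
g_*\bigl(\sigma_*(U_{\tau,\rho})U_{\sigma,\tau\rho}\bigr)
U_{g,\sigma\tau\rho}.
\end{gather*}
\end{defin}

\begin{obs}
This is the definition of \cite[Subsection 3.2]{Ga}, written as equations.
The first three axioms say that $(g_*,\psi^g)$ is a monoidal functor, that
$(U_{g,\sigma},\chi_{g,\sigma})$ is a pseudonatural equivalence
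$g_*\sigma_*\to(g\sigma)_*$, and that $\omega_{g,\sigma,\tau}$ is a
modification. The fourth is the coherence diagram \cite[(3.1)]{Ga}. The only
normalization imposed there on $\omega$ is $\omega_{\sigma,e,\tau}=\id$. The
other two follow from it: the cases $g=\sigma=e$ and $\tau=\rho=e$ of (A4)
say that the isomorphisms $\omega_{e,\tau,\rho}$ and $\omega_{g,\sigma,e}$
are idempotent.
\end{obs}

The formulas of \cite[Subsection 3.3]{Ga} for $\C\rtimes G$ make sense for
any $G$-datum. This category has a copy of $\C$ in each degree $\sigma$, with
objects $[V,\sigma]$. For $x=[V,\sigma]$, $y=[W,\tau]$ and $z=[Z,\rho]$, put
\begin{gather*}
x\cdot y=[V\,\sigma_*(W)\,U_{\sigma,\tau},\,\sigma\tau],\\
a_{x,y,z}=\chi_{\sigma,\tau}(Z)\circ\omega_{\sigma,\tau,\rho}\circ
\psi^\sigma_{W,\tau_*Z,U_{\tau,\rho}}:\ x\cdot(y\cdot z)\to(x\cdot y)\cdot z,
\end{gather*}
where $\psi^\sigma_{A,B,C}=\psi^\sigma_{B,C}\circ\psi^\sigma_{A,BC}$.
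Morphisms are multiplied by the same rule as objects. The normalization gives
\begin{equation}\label{special}
a_{x,y,z}=
\begin{cases}
\id&\text{if }\sigma=e,\\
\psi^\sigma_{W,Z}&\text{if }\tau=e,\\
\chi_{\sigma,\tau}(Z)\circ\psi^\sigma_{W,\tau_*Z}&\text{if }\rho=e.
\end{cases}
\end{equation}
Write $[V]=[V,e]$ and $[\sigma]=[I,\sigma]$. The object $[I]$ is a strict
unit and $a_{x,[I],z}=\id$. Thus $\C\rtimes G$ is monoidal as soon as $a$
satisfies the pentagon identity.

\subsection{Covariant systems}

In this subsection the $G$-datum is not assumed to be coherent.

\begin{defin}
A \emph{covariant system} $S=(H,N,s,p)$ in a monoidal category $\E$ consists
of a functor $H:\C\to\E$, objects $N_\sigma\in\E$, and isomorphisms
\begin{align*}
h_{V,W}&:H(VW)\to H(V)H(W),\\
s_\sigma(V)&:H(\sigma_*V)\,N_\sigma\to N_\sigma\,H(V),\\
p_{\sigma,\tau}&:H(U_{\sigma,\tau})\,N_{\sigma\tau}\to N_\sigma N_\tau,
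\end{align*}
natural in $V,W$. We require that $H(I)=N_e=I$, that each of $h,s,p$ be an
identity whenever one of its group indices is $e$ or one of its arguments is
$I$, and that
\begin{align}
h_{W,Z}\circ h_{V,WZ}&=h_{V,W}\circ h_{VW,Z},\tag{C1}\\
h_{V,W}\circ s_\sigma(VW)
&=s_\sigma(V)\circ s_\sigma(W)\circ h\circ H(\psi^\sigma_{V,W}),\tag{C2}\\
s_\tau(V)\circ s_\sigma(\tau_*V)\circ p_{\sigma,\tau}\circ h
&=p_{\sigma,\tau}\circ s_{\sigma\tau}(V)\circ h\circ
H(\chi_{\sigma,\tau}(V)),\tag{C3}\\
p_{\tau,\rho}\circ s_\sigma(U_{\tau,\rho})\circ p_{\sigma,\tau\rho}\circ h
&=p_{\sigma,\tau}\circ p_{\sigma\tau,\rho}\circ h\circ
H(\omega_{\sigma,\tau,\rho}).\tag{C4}
\end{align}
The respective sources are
\begin{gather*}
H(VWZ),\qquad H(\sigma_*(VW))\,N_\sigma,\\
H\bigl(\sigma_*\tau_*(V)U_{\sigma,\tau}\bigr)N_{\sigma\tau},\qquad
H\bigl(\sigma_*(U_{\tau,\rho})U_{\sigma,\tau\rho}\bigr)N_{\sigma\tau\rho}.
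\end{gather*}
Axiom (C1) says that $(H,h)$ is a monoidal functor.

A \emph{morphism} $S\to\widetilde S$ consists of a monoidal natural
transformation $m:H\to\widetilde H$ and morphisms
$m_\sigma:N_\sigma\to\widetilde N_\sigma$, with $m_e=\id$, such that
\begin{equation}\label{mor}
\begin{aligned}
\widetilde s_\sigma(V)\circ(m_{\sigma_*V}\otimes m_\sigma)
&=(m_\sigma\otimes m_V)\circ s_\sigma(V),\\
\widetilde p_{\sigma,\tau}\circ(m_{U_{\sigma,\tau}}\otimes m_{\sigma\tau})
&=(m_\sigma\otimes m_\tau)\circ p_{\sigma,\tau}.
\end{aligned}
\end{equation}
\end{defin}

A covariant system defines a functor $T_S:\C\rtimes G\to\E$ and natural
isomorphisms $J_{x,y}:T_S(x\cdot y)\to T_S(x)\,T_S(y)$ by
\[
T_S[V,\sigma]=H(V)\,N_\sigma,\qquad
J_{[V,\sigma],[W,\tau]}=s_\sigma(W)\circ p_{\sigma,\tau}\circ
h_{V,\sigma_*W,U_{\sigma,\tau}}.
\]
The normalization gives $T_S[I]=I$, $J_{x,[I]}=J_{[I],x}=\id$, and
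\begin{equation}\label{J}
\begin{aligned}
J_{[V],[\sigma]}&=\id,& J_{[V],[W]}&=h_{V,W},\\
J_{[\sigma],[V]}&=s_\sigma(V),\quad& J_{[\sigma],[\tau]}&=p_{\sigma,\tau}.
\end{aligned}
\end{equation}

\begin{lem}\label{key}
For every $G$-datum and every covariant system $S$, the pair $(T_S,J)$
satisfies \eqref{hex}.
\end{lem}

\begin{proof}
Use $h$ to identify the image of a product under $H$ with the product of the
images. By \eqref{bar} we may then erase the letters $H$ and $h$ from
(C2)--(C4) and from the definition of $J$, a morphism $f$ of $\C$ standing
for $\overline H(f)$. Let $x=[V,\sigma]$, $y=[W,\tau]$, $z=[Z,\rho]$, and
write $\omega=\omega_{\sigma,\tau,\rho}$ and
$\psi=\psi^\sigma_{W,\tau_*Z,U_{\tau,\rho}}$. Both sides of \eqref{hex} are
morphisms
\[
V\,\sigma_*\bigl(W\,\tau_*(Z)\,U_{\tau,\rho}\bigr)\,U_{\sigma,\tau\rho}\,
N_{\sigma\tau\rho}\longrightarrow V\,N_\sigma\,W\,N_\tau\,Z\,N_\rho .
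\]
The left side, $J_{x,y}\circ J_{x\cdot y,z}\circ T_S(a_{x,y,z})$, is
\begin{align*}
&s_\sigma(W)\circ p_{\sigma,\tau}\circ s_{\sigma\tau}(Z)\circ
p_{\sigma\tau,\rho}\circ\chi_{\sigma,\tau}(Z)\circ\omega\circ\psi\\
={}&s_\sigma(W)\circ p_{\sigma,\tau}\circ s_{\sigma\tau}(Z)\circ
\chi_{\sigma,\tau}(Z)\circ p_{\sigma\tau,\rho}\circ\omega\circ\psi\\
={}&s_\sigma(W)\circ s_\tau(Z)\circ s_\sigma(\tau_*Z)\circ
p_{\sigma,\tau}\circ p_{\sigma\tau,\rho}\circ\omega\circ\psi
&&\text{by (C3)}\\
={}&s_\sigma(W)\circ s_\tau(Z)\circ s_\sigma(\tau_*Z)\circ
p_{\tau,\rho}\circ s_\sigma(U_{\tau,\rho})\circ p_{\sigma,\tau\rho}\circ\psi
&&\text{by (C4)}\\
={}&s_\tau(Z)\circ p_{\tau,\rho}\circ s_\sigma(W)\circ s_\sigma(\tau_*Z)\circ
s_\sigma(U_{\tau,\rho})\circ\psi\circ p_{\sigma,\tau\rho}\\
={}&s_\tau(Z)\circ p_{\tau,\rho}\circ
s_\sigma\bigl(W\,\tau_*(Z)\,U_{\tau,\rho}\bigr)\circ p_{\sigma,\tau\rho}
&&\text{by (C2), twice.}
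\end{align*}
The two unlabelled steps only exchange morphisms acting on disjoint tensor
factors. The last line is the right side, $J_{y,z}\circ J_{x,y\cdot z}$.
\end{proof}

\subsection{From an action to a crossed product}

The \emph{wreath product} $\C\wr G$ has a copy of the product category
$\prod_{g\in G}\C$ in each degree. Its tensor product is
\[
\bigl((A_g)_g,\sigma\bigr)\otimes\bigl((B_g)_g,\tau\bigr)
=\bigl((A_g\otimes B_{g\sigma})_g,\ \sigma\tau\bigr).
\]
It is a monoidal category, with the associator of $\C$ in each coordinate. No
action of $G$ on $\C$ enters its definition.

\begin{prop}\label{criterion}
For a $G$-datum over $\C$ the following are equivalent:
\begin{enumerate}
\item[(a)] it is a coherent outer $G$-action;
\item[(b)] it has a covariant system $S$ for which $T_S$ is faithful;
\item[(c)] the pentagon identity holds in $\C\rtimes G$.
\end{enumerate}
In that case $\C\rtimes G$ is a $G$-crossed product tensor category, and
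$(T_S,J)$ is a monoidal functor for every covariant system $S$.
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). In $\C\wr G$ take
\begin{gather*}
H(V)=\bigl((g_*V)_g,e\bigr),\qquad
N_\sigma=\bigl((U_{g,\sigma})_g,\sigma\bigr),\\
h=(\psi^g)_g,\qquad s_\sigma=(\chi_{g,\sigma})_g,\qquad
p_{\sigma,\tau}=(\omega_{g,\sigma,\tau})_g .
\end{gather*}
These data are normalized, and the $g$-th coordinates of (C1)--(C4) are
(A1)--(A4), term by term. Indeed, the leftmost term of each of (C2)--(C4) is
the only one that acts to the right of a factor $N_\sigma$, so it is read at
the coordinate $g\sigma$ and all the others at $g$. The $e$-th coordinate of
$T_S[f,\sigma]$ is $f$, so $T_S$ is faithful.

(b)$\Rightarrow$(c). Combine Lemmas \ref{key} and \ref{reflect}.

(c)$\Rightarrow$(a). In the pentagon identity
\[
a_{w\cdot x,y,z}\circ a_{w,x,y\cdot z}
=(a_{w,x,y}\cdot\id)\circ a_{w,x\cdot y,z}\circ(\id\cdot a_{x,y,z})
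\]
put $w=[g]$, and let $(x,y,z)$ be in turn
\[
([V],[W],[Z]),\quad([\sigma],[V],[W]),\quad([\sigma],[\tau],[V]),\quad
([\sigma],[\tau],[\rho]).
\]
The results are (A1)--(A4). The parentheses in Definition \ref{action} group
the terms coming from a single edge, and in (A1) the last edge is an
identity.

Assume these conditions. Then $\C\rtimes G$ is monoidal, and $(T_S,J)$ is
monoidal by Lemma \ref{key}. The product is bilinear and exact in each
variable because the $\sigma_*$ are linear equivalences, and $\End([I])=k$.
Finally $[\sigma]$ is invertible, since both
$[\sigma]\cdot[\sigma^{-1}]=[U_{\sigma,\sigma^{-1}}]$ and
$[\sigma^{-1}]\cdot[\sigma]=[U_{\sigma^{-1},\sigma}]$ are.
\end{proof}

\subsection{From a crossed product to an action}

\begin{prop}\label{recognition}
Every $G$-crossed product tensor category $\D$ is equivalent in $\Cr$ to
$\D_e\rtimes G$, for some coherent outer $G$-action over $\D_e$.
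\end{prop}

\begin{proof}
Let $\C=\D_e$, let $H$ be its inclusion in $\D$, and let $h=\id$. Choose
invertible objects $N_\sigma\in\D_\sigma$ with $N_e=I$. Each
$-\otimes N_\sigma:\C\to\D_\sigma$ is an equivalence, so we can choose
objects $\sigma_*(V)$ and $U_{\sigma,\tau}$ of $\C$ with isomorphisms
\[
s_\sigma(V):\sigma_*(V)\,N_\sigma\to N_\sigma V,\qquad
p_{\sigma,\tau}:U_{\sigma,\tau}\,N_{\sigma\tau}\to N_\sigma N_\tau .
\]
We take identities when a group index is $e$ or $V=I$. There is one way to
define $\sigma_*$ on morphisms that makes $s_\sigma$ natural. Then $\sigma_*$
is a linear equivalence, because $N_\sigma\otimes-$ is one. The objects
$U_{\sigma,\tau}$ are invertible, because the $N_\sigma$ are.

Now read (C2), (C3), (C4) as definitions of the isomorphisms
\[
\psi^\sigma_{V,W}\otimes\id_{N_\sigma},\qquad
\chi_{\sigma,\tau}(V)\otimes\id_{N_{\sigma\tau}},\qquad
\omega_{\sigma,\tau,\rho}\otimes\id_{N_{\sigma\tau\rho}}.
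\]
Since the functors $-\otimes N_\sigma$ are fully faithful, this determines
unique isomorphisms $\psi,\chi,\omega$, natural in $V$ and $W$. They are
normalized, because the identity solves the defining equation when a group
index is $e$ or an argument is $I$.

We have obtained a $G$-datum with a covariant system $S$ in $\D$, and
$T_S[V,\sigma]=VN_\sigma$ is an equivalence in each degree. By Proposition
\ref{criterion} the datum is coherent and $T_S$ is a graded monoidal
equivalence. A quasi-inverse that fixes $I$ inherits a graded monoidal
structure, so $T_S$ is an equivalence in $\Cr$.
\end{proof}

\section{The biequivalence between actions and crossed products}\label{bieq}

\subsection{1-cells and 2-cells between actions}

Let $\A$ and $\A'$ be coherent outer $G$-actions over $\C$ and $\C'$, and
mark the data of $\A'$ with primes. We recall the definitions of
\cite[Section 4]{Ga}. A \emph{1-cell} $\A\to\A'$ consists of a linear
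monoidal functor $(H,h):\C\to\C'$, invertible objects $\theta_\sigma\in\C'$
with $\theta_e=I$, and isomorphisms
\begin{align*}
s_\sigma(V)&:H(\sigma_*V)\,\theta_\sigma\to\theta_\sigma\,\sigma'_*(HV),\\
p_{\sigma,\tau}&:H(U_{\sigma,\tau})\,\theta_{\sigma\tau}\to
\theta_\sigma\,\sigma'_*(\theta_\tau)\,U'_{\sigma,\tau}.
\end{align*}
These are natural in $V$, and are identities when a group index is $e$ or
$V=I$. Writing $N_\sigma=[\theta_\sigma,\sigma]\in\C'\rtimes G$ and
$\psi'=\psi'^{\,\sigma}$, the axioms are
\begin{align}
&\psi'\circ\sigma'_*(h_{V,W})\circ s_\sigma(VW)
=s_\sigma(V)\circ s_\sigma(W)\circ h\circ H(\psi^\sigma_{V,W}),
\tag{M2}\\[3pt]
&\chi'_{\sigma,\tau}(HV)\circ\psi'\circ\sigma'_*(s_\tau(V))\circ
\psi'^{-1}\circ s_\sigma(\tau_*V)\circ p_{\sigma,\tau}\circ h\tag{M3}\\
&\hspace{10em}=p_{\sigma,\tau}\circ s_{\sigma\tau}(V)\circ h\circ
H(\chi_{\sigma,\tau}(V)),\notag\\[3pt]
&a'_{N_\sigma,N_\tau,N_\rho}\circ\sigma'_*(p_{\tau,\rho})\circ
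\psi'^{-1}\circ s_\sigma(U_{\tau,\rho})\circ p_{\sigma,\tau\rho}\circ h
\tag{M4}\\
&\hspace{10em}=p_{\sigma,\tau}\circ p_{\sigma\tau,\rho}\circ h\circ
H(\omega_{\sigma,\tau,\rho}).\notag
\end{align}
Our $h$, $s_\sigma$, $p$ are the inverses of the maps $\psi^H$,
$\theta^\sigma$, $\Pi$ in the diagrams of \cite{Ga}. Axiom (M2) says that
$(\theta_\sigma,s_\sigma)$ is a pseudonatural equivalence between $H\sigma_*$
and $\sigma'_*H$, axiom (M3) says that $p_{\sigma,\tau}$ is a modification,
and (M4) is the diagram imposed there on $\Pi$.

A \emph{2-cell} consists of a monoidal natural transformation
$m:H\to\widetilde H$ and morphisms
$m_\sigma:\theta_\sigma\to\widetilde\theta_\sigma$, with $m_e=\id$, such that
\begin{equation}\label{twocell}
\begin{aligned}
\widetilde s_\sigma(V)\circ(m_{\sigma_*V}\otimes m_\sigma)
&=(m_\sigma\otimes\sigma'_*(m_V))\circ s_\sigma(V),\\
\widetilde p_{\sigma,\tau}\circ(m_{U_{\sigma,\tau}}\otimes m_{\sigma\tau})
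&=(m_\sigma\otimes\sigma'_*(m_\tau))\circ p_{\sigma,\tau}.
\end{aligned}
\end{equation}
With componentwise composition we get a category $\Act(\A,\A')$.
\smallbreak

Call a covariant system for $\A$ in $\C'\rtimes G$ \emph{graded} if $H$ is a
linear functor into the component of degree $e$ and each $N_\sigma$ has
degree $\sigma$.

\begin{lem}\label{dictionary}
The rule $N_\sigma=[\theta_\sigma,\sigma]$ identifies $\Act(\A,\A')$ with the
category of graded covariant systems for $\A$ in $\C'\rtimes G$.
\end{lem}

\begin{proof}
By the formula for the product in $\C'\rtimes G$, the maps $h,s,p$ have the
same sources and targets in both settings, and \eqref{mor} is
\eqref{twocell}. In a graded covariant system $S$ the object $\theta_\sigma$
is automatically invertible, since $[\theta_\sigma]\cdot[\sigma]=T_S[\sigma]$
and $T_S$ is monoidal.

It remains to restore the associators of $\C'\rtimes G$ in (C2)--(C4), using
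\eqref{special}. Those whose first argument has degree $e$ are identities.
The others are adjacent to the leftmost term of the axiom. This term has the
form $\id_{N_\sigma}\cdot f$, that is, $\sigma'_*(f)$. It is followed in the
three cases by
\[
a'_{N_\sigma,[HV],[HW]}=\psi',\qquad
a'_{N_\sigma,N_\tau,[HV]}=\chi'_{\sigma,\tau}(HV)\circ\psi',\qquad
a'_{N_\sigma,N_\tau,N_\rho}.
\]
In (C3) and (C4) it is also preceded by an inverse associator whose middle
argument has degree $e$, which is $\psi'^{-1}$. So (C2)--(C4) read
(M2)--(M4).
\end{proof}

The identity 1-cell $\iota$ of $\A$ has $H=\id_\C$, $\theta_\sigma=I$, and
identities for $h,s,p$. We regard it as a covariant system in $\C\rtimes G$.
Then $T_\iota$ is the identity monoidal functor. Indeed
$[V]\cdot[\sigma]=[V,\sigma]$, and the associators that enter $J$ have the
form $a_{[V],y,z}$ or $a_{[\sigma],[W],[\tau]}$, so they are identities by
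\eqref{special}.

\subsection{Monoidal functors on a crossed product}

Let $S$ be a covariant system in $\E$, and let $(F,\varphi):\E\to\E'$ be a
monoidal functor. By \eqref{bar}, the operation $\overline F$ preserves the
axioms (C1)--(C4) and the formula for $J$. Hence
\[
F_*S=\bigl(FH,\ F(N_\sigma),\ \overline F(s),\ \overline F(p)\bigr)
\]
is a covariant system in $\E'$, and the maps $\varphi_{H(V),N_\sigma}$ form a
monoidal natural isomorphism
\begin{equation}\label{gamma}
F\circ T_S\ \xrightarrow{\ \sim\ }\ T_{F_*S}.
\end{equation}

\begin{prop}\label{universal}
Let $\A$ be a coherent outer $G$-action over $\C$, and let $\E$ be a monoidal
category. Then $S\mapsto T_S$ is an equivalence from the category of
covariant systems in $\E$ to the category of monoidal functors
$\C\rtimes G\to\E$.
\end{prop}

\begin{proof}
A morphism $(m,m_\sigma):S\to\widetilde S$ gives the natural transformation
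$n_{[V,\sigma]}=m_V\otimes m_\sigma$. It is monoidal because $J$ is composed
of $h$, $s$ and $p$, with which $(m,m_\sigma)$ commutes.

Conversely, let $n:T_S\to T_{\widetilde S}$ be monoidal, and write out this
condition at the four pairs of objects in \eqref{J}. The first gives
$n_{[V,\sigma]}=n_{[V]}\otimes n_{[\sigma]}$. The other three say that
$m_V=n_{[V]}$ and $m_\sigma=n_{[\sigma]}$ form a morphism of covariant
systems. The two constructions are mutually inverse, so $S\mapsto T_S$ is
fully faithful.

It is essentially surjective, since $F=F\circ T_\iota\cong T_{F_*\iota}$ by
\eqref{gamma}.
\end{proof}

\subsection{The main theorem}

The composition of 1-cells is left implicit in \cite{Ga}. For $S:\A\to\A'$
and $S':\A'\to\A''$ we put
\[
S'\circ S=(T_{S'})_*S,
\]
which is a 1-cell by Lemma \ref{dictionary}. Substituting the formula for $J$
shows that this is the usual pasting composite. Its monoidal functor is
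$H'H$, its objects are $H'(\theta_\sigma)\,\theta'_\sigma$, and its structure
maps are
\[
s'_\sigma(HV)\circ\overline{H'}(s_\sigma(V)),\qquad
(\psi''^{\,\sigma})^{-1}\circ s'_\sigma(\theta_\tau)\circ
p'_{\sigma,\tau}\circ\overline{H'}(p_{\sigma,\tau}).
\]

The system $F_*S$ is functorial in both variables: a morphism $(m,m_\sigma)$
of covariant systems gives $(F(m),F(m_\sigma))$, and a monoidal natural
transformation $n$ gives $(n_{H(-)},n_{N_\sigma})$. This defines the
horizontal composition of 2-cells, and \eqref{gamma} is natural in $F$ and
$S$.

The 1-cells $\iota$ are strict identities, by \eqref{J} and because
$T_\iota=\id$. Composition is associative only up to the isomorphism
$\alpha:S''\circ(S'\circ S)\to(S''\circ S')\circ S$ which is the identity on
$H''H'H$ and has components
\begin{equation}\label{alpha}
\alpha_\sigma=h'':\
H''\bigl(H'(\theta_\sigma)\,\theta'_\sigma\bigr)\,\theta''_\sigma\to
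H''H'(\theta_\sigma)\,H''(\theta'_\sigma)\,\theta''_\sigma .
\end{equation}
So the 2-category $\Act$ of coherent outer $G$-actions is to be understood as
a bicategory. That $\alpha$ is a 2-cell and satisfies the axioms of a
bicategory is included in the proof below.

\begin{teor}[{\cite[Theorem 4.1]{Ga}}]\label{main}
The assignments $\A\mapsto\C\rtimes G$ and $S\mapsto T_S$ define a
biequivalence $\Act\to\Cr$ from coherent outer $G$-actions to $G$-crossed
product tensor categories.
\end{teor}

\begin{proof}
By Proposition \ref{criterion}, each $\C\rtimes G$ is an object of $\Cr$. By
Proposition \ref{recognition}, every object of $\Cr$ is equivalent to one of
these.

If $S$ is graded, then $T_S$ is linear and graded. If $F$ is linear and
graded, then $F_*\iota$ is graded. Hence Lemma \ref{dictionary} and
Proposition \ref{universal} give equivalences
\[
T:\Act(\A,\A')\to\Cr(\C\rtimes G,\ \C'\rtimes G).
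\]

It remains to treat composition. The inverse of \eqref{gamma} is a natural
isomorphism $\gamma_{S',S}:T_{S'\circ S}\to T_{S'}\circ T_S$, whose component
at $[V,\sigma]$ is $(h'_{HV,\theta_\sigma})^{-1}$. This is an identity at the
objects $[V]$ and $[\sigma]$, and also whenever $S$ or $S'$ is $\iota$. Since
$T$ is fully faithful on 2-cells, there is a unique natural invertible 2-cell
$\alpha$ for which $(T,\gamma)$ satisfies the pseudofunctor axiom
\[
(\gamma_{S'',S'}T_S)\circ\gamma_{S''\circ S',S}\circ T(\alpha)
=(T_{S''}\gamma_{S',S})\circ\gamma_{S'',S'\circ S}.
\]
Evaluation at $[V]$ and $[\sigma]$ shows that $\alpha$ is the map
\eqref{alpha}; in particular it is an identity when $S'=\iota$. The displayed
axiom is \eqref{hex} with composition in place of the tensor product, so the
proof of Lemma \ref{reflect} gives the pentagon identity for $\alpha$.

Thus $\Act$ is a bicategory, and $(T,\gamma)$ is a pseudofunctor which is an
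equivalence on each hom-category and is surjective on objects up to
equivalence.
\end{proof}

\section{Relation with earlier proofs}\label{comparison}

In \cite{Ga} the three parts of the theorem are handled separately. The
pentagon identity is split into sixteen cases, in which each entry has the
form $[V]$ or $[\sigma]$. The action attached to a crossed product is found
after transporting the monoidal structure and passing to a skeleton. For
1-cells and 2-cells the formulas are given, and their verification is left to
the reader.

The passage from the sixteen cases to all pentagons also requires an argument
specific to the associator at hand. For example, consider vector spaces
graded by $\mathbb Z/2\times\mathbb Z/2$, let $t=(1,1)$, and take the
associator that is a scalar $\lambda\neq0,1$ in degrees $(t,t,t)$ and $1$
elsewhere. Every pentagon with entries in the two factors commutes, but the
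one in degrees $(t,t,t,(1,0))$ does not. The proof above needs no such
reduction and no skeleton, and Lemma \ref{key} serves for all three parts.
\smallbreak

One can also regard $\C\rtimes G$ as a bicategorical Grothendieck
construction and appeal to \cite{CCG} or \cite{Bu}. Those theorems are much
more general. Their proofs take place in the tricategory of bicategories, and
have to establish the coherence identities at issue here in that generality.
\smallbreak

Finally, crossed products are the graded extensions whose components are
quasi-trivial bimodule categories \cite[Section 6]{Ga}. So they fall under
the extension theory of \cite[Theorem 7.7]{ENO} and \cite[Theorem 8.5]{DN}
when $G$ is finite and $\C$ is a fusion category or a finite tensor category.
That theory covers all faithfully graded extensions. It rests on relative
tensor products of module categories, and its 1-cells are equivalences of
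extensions of a fixed category, whereas Theorem \ref{main} describes all
graded monoidal functors.

\end{document}
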